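# Another presentation of orthogonal Steinberg groups, directly from the Steinberg relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voronetsky proved that the Steinberg group of a finitely presented quadratic module with at least three orthogonal hyperbolic pairs has a van der Kallen presentation by Eichler–Siegel–Dickson transvections. His proof uses Steinberg pro-groups and the crossed module theorem for odd unitary groups. We give a self-contained proof that uses only the Steinberg relations. Centrality of $K_2$ and the crossed module structure are consequences, and no finiteness assumption is needed.

## 1. Introduction

Let $K$ be a commutative unital ring and $M$ a $K$-module with a quadratic form $q$. Put $\langle u,v\rangle=q(u+v)-q(u)-q(v)$. Fix pairwise orthogonal hyperbolic pairs $(e_{-1},e_1),\dots,(e_{-\ell},e_\ell)$ with $\ell\ge3$, and let $M_0$ be their orthogonal complement. For $q(u)=\langle u,v\rangle=0$, the ESD-transvection is
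$$T(u,v)m=m+u\langle v,m\rangle-v\langle u,m\rangle-u\,q(v)\langle u,m\rangle .$$

Let $G=\operatorname{StO}(M,q)$ be the Steinberg group, recalled in §2. Let $\pi\colon G\to \operatorname O(M,q)$ be the canonical map, with image $\operatorname{EO}(M,q)$. The group $G$ acts on $M$ through $\pi$, and $G_u$ denotes the stabilizer of $u$. We write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$.

**Theorem A.** *Let $\operatorname{EO}(M,q)\le D\le \operatorname O(M,q)$. Let $G^*$ be the group with generators $X^*(u,v)$, for $u\in De_1$ and $v\perp u$, and relations*

- (P1) $X^*(u,v+v')=X^*(u,v)X^*(u,v')$;
- (P2) ${}^{X^*(u,v)}X^*(u',v')=X^*(T(u,v)u',T(u,v)v')$;
- (P3) $X^*(u,va)=X^*(v,-ua)$ *if* $(u,v)\in D(e_1,e_2)$;
- (P4) $X^*(u,ua)=1$.

*Then $x_{ij}(a)\mapsto X^*(e_i,e_{-j}a)$, $x_j(m)\mapsto X^*(e_{-j},-m)$ defines an isomorphism $G\to G^*$.*

**Theorem B.** *For every member $u$ of a hyperbolic pair there is a unique $G_u$-equivariant homomorphism $X(u,-)\colon u^\perp/uK\to G$ with $\pi X(u,v)=T(u,v)$. Moreover, ${}^gX(u,v)=X(gu,gv)$ for all $g\in G$.*

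**Previous work.** Presentations of this kind are due to van der Kallen [K] for linear groups, Lavrenov [L] for symplectic groups, and Böge [B] for orthogonal groups over fields of characteristic not 2. Lavrenov and Sinchuk [LS] proved centrality of $K_2$ for split even orthogonal groups.

For finitely presented $M$ and $D=\operatorname O$ or $\operatorname{EO}$, Theorem A is the main theorem of Voronetsky [V1], whose proof is the only one I know. That proof imports from [V2] the crossed module theorem and the action of local orthogonal groups on Steinberg pro-groups. These rest on odd form algebras, homotopes and root elimination. It also uses Witt cancellation and surjective stability over local rings. The later work [V3] continues to use pro-groups.

**What is new.** The proof below uses none of these tools, never changes the ring $K$, and quotes no theorem. It also removes the finite presentation hypothesis. Theorem B gives $X(u,v)$ for all members $u$ of hyperbolic pairs, a point left open in [V1].

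**Method and credits.** We write down lifts of certain transvections as explicit functions of an isotropic vector $u$ (§§3–4). A short argument shows that a group of such functions is $G$-invariant, and evaluation at $e_1$ gives centrality (§5). A partition of unity then handles arbitrary $u$ (§§6–7).

Lemmas 2 and 3 adapt commutator calculations of van der Kallen [K]. Decomposing a transvection by means of the coordinates of $u$ goes back to Suslin and Kopeiko [SK]. Proposition 5 is modelled on the Tits–Vaserstein generation theorem for relative elementary groups [Va] and Stepanov's parabolic variant [S].

## 2. The Steinberg relations

Let $u\wedge v$ denote the operator $m\mapsto u\langle v,m\rangle-v\langle u,m\rangle$. The following identities follow by expanding the definition of $T$:
$$T(u,v+v')=T(u,v)T(u,v'),\qquad T(u,ua)=1,\qquad T(ua,v)=T(u,va),$$
$${}^gT(u,v)=T(gu,gv)\ \text{ for } g\in\operatorname O(M,q),\qquad T(u,v)=1+u\wedge v=T(v,-u)\ \text{ if }q(v)=0 .$$
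If $q(u)=q(u')=0$ and $u,u',v$ are pairwise orthogonal, then also
$$T(u+u',v)=T(u,v+u'q(v))\,T(u',v).\tag{1}$$

The group $G$ has generators $x_{ij}(a)$ and $x_j(m)$, for $i\ne\pm j$, $a\in K$, $m\in M_0$, and relations

- (S1) $x_{ij}$ and $x_j$ are additive, and $x_{ij}(a)=x_{-j,-i}(-a)$;
- (S2) $[x_{ij}(a),x_{kl}(b)]=1$ for $k\notin\{j,-i\}$, $l\notin\{i,-j\}$, and $[x_{ij}(a),x_{j,-i}(b)]=1$;
- (S3) $[x_{ij}(a),x_{jk}(b)]=x_{ik}(ab)$ for $i\neq\pm k$;
- (S4) $[x_i(m),x_{jk}(a)]=1$ for $i\notin\{j,-k\}$, and $[x_i(m),x_{ij}(a)]=x_{-i,j}(-q(m)a)\,x_j(ma)$;
- (S5) $[x_i(m),x_j(m')]=x_{-i,j}(-\langle m,m'\rangle)$ for $i\ne\pm j$.

The map $\pi$ sends $x_{ij}(a)$ to $T(e_i,e_{-j}a)$ and $x_j(m)$ to $T(e_{-j},-m)$. For $v=m+\sum_{j\ne-i}e_ja_j\in e_i^\perp$, with $m\in M_0$, put
$$X_i(v)=x_{-i}(-m)\prod_{j\ne\pm i}x_{i,-j}(a_j).$$
This element lifts $T(e_i,v)$. In this notation, (S1)–(S5) are equivalent to:

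- (R1) $X_i\colon e_i^\perp\to G$ is a homomorphism that kills $e_iK$;
- (R2) $X_i(e_ja)=X_j(-e_ia)$ for $i\ne\pm j$;
- (R3) ${}^{X_i(v)}X_j(w)=X_j(T(e_i,v)w)$ for $i\ne\pm j$, $v\perp e_i,e_j$ and $w\perp e_j$.

Indeed, (R1) and (R2) express (S1) and the commutation of the factors of $X_i(v)$, which is part of (S2) and (S4). By additivity, (R3) reduces to the cases where each of $v,w$ lies in $M_0$ or in some $e_kK$. According as neither, one or both lie in $M_0$, these cases are (S2)–(S3), (S4) or (S5).

Put $U_i=X_i(e_i^\perp)$ and $W_i=\{e_i,e_{-i}\}^\perp$. We record three facts.

- **$\pi$ is injective on $U_i$**, because $T(e_i,v)e_{-i}\equiv e_{-i}-v\pmod{e_iK}$.
- **$U_1$ and $U_{-1}$ generate $G$.** For $j\ne\pm1$ we have $X_j(e_{\pm1}a)\in U_{\pm1}$, and $[X_1(w),X_j(e_{-1})]=X_j(-w-e_1q(w))$ for $w\in W_1\cap e_j^\perp$.
- **The pairs $(e_i,e_j)$ with $i\ne\pm j$ lie in one $G$-orbit, and $Ge_1$ spans $M$.** The element $X_i(-e_{-j})X_j(e_{-i})$ sends $e_i$ to $e_j$ and fixes $e_k$ for $k\ne\pm i,\pm j$. This gives the first claim, as $\ell\ge3$. For the second, use $X_{-1}(-m)e_1=e_1+m-e_{-1}q(m)$ for $m\in M_0$.

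From here through §6, indices lie in $\{\pm1,\pm2,\pm3\}$, and $N=W_1\cap W_2\cap W_3$. We put $J=\{\pm2,\pm3\}$ and $H=\bigoplus_{j\in J}e_jK$, so that $W_1=H\oplus N$.

Let $L_i=L_{-i}$ be generated by the $X_j(v)$ with $j\ne\pm i$ and $v\in W_i\cap e_j^\perp$. By (R1)–(R3), $P_i=U_iL_i$ is a group fixing $e_i$. It contains $X_j(v)$ whenever $j\ne-i$ and $v\perp e_i,e_j$, and
$${}^gX_i(w)=X_i(gw)\qquad(g\in P_i).\tag{2}$$

A *triple* is a sequence $(i,j,k)$ of indices with distinct absolute values. It determines
$$\Lambda=e_iK+e_jK+e_kK,\qquad \Lambda^-=e_{-i}K+e_{-j}K+e_{-k}K,$$
with $M=\Lambda\oplus N\oplus\Lambda^-$ and $\Lambda^\perp=\Lambda\oplus N$. Let $V_{ijk}$ be generated by the groups $X_r(\Lambda^\perp)$, and $S_{ijk}$ by the elements $X_r(e_{-t}a)$, where $r\neq t$ run through $\{i,j,k\}$.

By (R2), $S_{ijk}=S_{-i,-j,-k}$. This group fixes $N$ and acts on $\Lambda$ and $\Lambda^-$ with determinant 1. The group $V_{ijk}$ acts trivially on $\Lambda$ and on $M/\Lambda^\perp$.

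**Lemma 1.** *$S_{ijk}$ normalizes $V_{ijk}$, and $\pi$ is injective on $V_{ijk}$.*

*Proof.* By (2), $X_i(e_{-j}a)$ normalizes $X_i(\Lambda^\perp)$ and $X_k(\Lambda^\perp)$. Its commutators with $X_j(\Lambda^\perp)\le P_i$ lie in $X_i(\Lambda^\perp)$. This proves the first claim.

The three groups $X_r(\Lambda^\perp)$ normalize one another. So by (R2) every element of $V_{ijk}$ has the form $X_i(v_1)X_j(v_2)X_k(v_3)$ with
$$v_1\in e_jK+e_kK+N,\qquad v_2\in e_kK+N,\qquad v_3\in N.$$
If it acts trivially, applying it to $e_{-i},e_{-j},e_{-k}$ in turn gives $v_1=v_2=v_3=0$. ∎

Thus $S_{ijk}V_{ijk}$ is a group containing $U_i,U_j,U_k$. Each of its elements is determined by its coset modulo $V_{ijk}$ and its image under $\pi$.

## 3. Explicit lifts

**Lemma 2.** *Let $(i,j,k)$ be a triple, $y\in e_{-i}K+e_{-j}K$, and $p=(e_i\wedge e_j)y$. Then $X_k(pK)$ commutes with $X_{-k}(pK)$. For $a\in K$,*
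$$\sigma:=[X_{-k}(-y),X_k(pa)]=[X_k(-y),X_{-k}(pa)]=[X_{-k}(-ya),X_k(p)].$$
*The element $\sigma$ lies in $S_{ijk}\cap S_{i,j,-k}$ and lifts $T(pa,-y)$.*

*Proof.* We have $X_k(pK)\le V_{ijk}$ and $X_{-k}(pK)\le S_{ijk}$, and their images lie in the abelian group $T(p,p^\perp)$. So they commute by Lemma 1. The triple $(-i,-j,k)$ shows likewise that $X_k(yK)$ and $X_{-k}(yK)$ commute.

The element $\gamma=X_i(e_jc)$ lies in $P_k\cap P_{-k}$ and sends $y$ to $y+pc$. Hence
$$[X_{\pm k}(-yb),X_i(e_jc)]=X_{\pm k}(pbc).\tag{3}$$
Put $\alpha=X_{-k}(-yb)$, $\beta=X_k(-y)$, $\alpha'=X_{-k}(pbc)$ and $\beta'=X_k(pc)$. By (3),
$${}^{\alpha\beta}\gamma=[\alpha,\beta']\,\beta'\alpha'\gamma,\qquad {}^{\beta\alpha}\gamma=[\beta,\alpha']\,\alpha'\beta'\gamma .$$
Since $\alpha\beta=\beta\alpha$ and $\alpha'\beta'=\beta'\alpha'$, we get $[\alpha,\beta']=[\beta,\alpha']$. The cases $(b,c)=(1,a)$ and $(a,1)$ give the stated equalities.

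The first expression for $\sigma$ lies in $S_{i,j,-k}$ and the second in $S_{ijk}$. Finally, $T(e_{-k},-y)$ fixes $p$ and sends $e_k$ to $e_k+y$, so $\pi\sigma=T(pa,-e_k-y)\,T(pa,e_k)=T(pa,-y)$. ∎

Let $Q=\{u\in M:q(u)=0\}$, and let $\mathcal F$ be the group of all maps $Q\to G$ under pointwise multiplication. The group $G$ acts on $\mathcal F$ by automorphisms:
$$({}^g\varphi)(u)=g\,\varphi(g^{-1}u)\,g^{-1}.$$

For a triple $(i,j,k)$ and $a\in K$ we define $z_{ij}(a)\in\mathcal F$. Write $u\in Q$ as
$$u=y+e_ku_k+e_{-k}u_{-k}+v,\qquad y\in e_{-i}K+e_{-j}K,\quad v\in N':=e_iK+e_jK+N.$$
Put $p=(e_i\wedge e_j)u=(e_i\wedge e_j)y$. By (1) and Lemma 1, $T(pa,-v)$ has a unique lift $\nu$ in the group generated by $X_i(N')$ and $X_j(N')$. This group lies in $V_{ijk}\cap L_k$. With $\sigma$ as in Lemma 2, set
$$z_{ij}(a)(u)=\sigma\,X_{-k}(pau_{-k})\,X_k(pau_k)\,\nu .\tag{4}$$
This lifts $T(pa,-u)=T(u,pa)$. By Lemma 2 it is unchanged when $k$ is replaced by $-k$, so the notation is justified. The first expression for $\sigma$ shows that $z_{ji}(a)=z_{ij}(-a)$.

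**Lemma 3.** *For each triple there is an $S_{ijk}V_{ijk}$-equivariant homomorphism $z\colon\bigwedge^2\Lambda\to\mathcal F$ with $z((e_r\wedge e_t)a)=z_{rt}(a)$ for distinct $r,t\in\{i,j,k\}$.*

*Proof.* Write $S=S_{ijk}$ and $V=V_{ijk}$. Define $\lambda\colon\Lambda\to V_{-i,-j,-k}$ and $\mu\colon\Lambda^-\to V$ by
$$\lambda(e_ka)=X_{-i}(e_{-j}a),\qquad \mu(e_{-k}a)=X_i(e_ja)$$
and the cyclic permutations of these formulas. After applying $\pi$ and subtracting 1, these are the usual $\mathrm{SL}_3$-equivariant isomorphisms $\Lambda\cong\bigwedge^2\Lambda^-$ and $\Lambda^-\cong\bigwedge^2\Lambda$. So $\lambda$ and $\mu$ are well-defined $S$-equivariant homomorphisms, by Lemma 1.

Let $u^-$ be the $\Lambda^-$-component of $u\in Q$. For $\omega\in\bigwedge^2\Lambda$ put
$$\tau(\omega,u)=[\lambda(\omega u),\mu(u^-)].$$

First let $\omega=(e_i\wedge e_j)a$. In the notation of (4), relation (R2) gives $\lambda(\omega u)=X_{-k}(-ya)$ and $\mu(u^-)=X_k(p)X_i(e_ju_{-k})$. Lemma 2 and (3) then give
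$$\tau(\omega,u)=\sigma\,X_{-k}(pau_{-k})\in S.$$
Hence $z_{ij}(a)(u)\in\tau(\omega,u)V$. The image of $\tau(\omega,u)$ is $T(pa,-u^-)$, which fixes $\omega'u$ for every $\omega'\in\bigwedge^2\Lambda$. So $\tau(\omega,u)$ commutes with $\lambda(\omega'u)$, and
$$\tau(\omega'+\omega,u)={}^{\lambda(\omega'u)}\tau(\omega,u)\cdot\tau(\omega',u)=\tau(\omega,u)\,\tau(\omega',u).$$
The same holds after permuting $i,j,k$ cyclically. Thus $\tau(-,u)$ is a homomorphism into $S$.

For general $\omega$, let $z(\omega)$ be the product of the three functions corresponding to its coordinates. Then $z(\omega)(u)$ is the unique element of $\tau(\omega,u)V$ that lifts $T(u,\omega u)$. Both the coset and the image are additive in $\omega$. Both are also equivariant in $(\omega,u)$: under $S$ because $\lambda$ and $\mu$ are, and under $V$ because $V$ changes none of $\omega$, $\omega u$, $u^-$. So $z$ is additive and equivariant. ∎

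In particular, $z_{ij}$ is additive, it commutes with $z_{ik}$, and it is fixed by $U_i$ and $U_j$. Moreover,
$${}^{X_k(v)}z_{ij}(a)=z_{ij}(a)\,z_{ik}(a\langle v,e_j\rangle)\,z_{kj}(a\langle v,e_i\rangle).\tag{5}$$

## 4. Assembling the lifts

**Lemma 4.** *There is a $P_i$-equivariant homomorphism $Z_i\colon e_i^\perp/e_iK\to\mathcal F$ with $Z_i(e_ja)=z_{ij}(a)$ for $j\ne\pm i$.*

*Proof.* Take $i=1$. The group $U_1$ fixes the $z_{1j}(a)$, and hence their $L_1$-conjugates. So it suffices to build from these conjugates an $L_1$-equivariant homomorphism $Z$ on $W_1=H\oplus N$.

*Definition on $H$.* Apply the commuting elements $X_{-2}(-e_3b)$ and $X_{-2}(-e_{-3}c)$ to $z_{12}(1)$ in both orders. By (5) and (R2),
$$z_{12}(1)z_{13}(b)z_{1,-3}(c)z_{1,-2}(-bc)=z_{12}(1)z_{1,-3}(c)z_{13}(b)z_{1,-2}(-bc).$$
So $z_{13}$ commutes with $z_{1,-3}$, and by symmetry $z_{12}$ commutes with $z_{1,-2}$. Therefore $Z(e_ja)=z_{1j}(a)$ defines a homomorphism on $H$.

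Let $g=X_j(v)$ be a generator of $L_1$, and let $w\in H$. The equation
$${}^gZ(w)=Z(gw)\tag{6}$$
holds if $w\perp e_j$, by Lemma 3. It also holds if $v\in H$: in the remaining case $w=e_{-j}a$, $v=e_kb$, rewrite $g$ as $X_k(-e_jb)$.

*Definition on $N$.* Let a subscript $H$ denote the $H$-component. For $n\in N$, $j\in J$ and $g=X_j(-n)$, define $\zeta_j(n,a)$ by
$${}^gZ(e_{-j}a)=\zeta_j(n,a)\,Z\bigl((ge_{-j}a)_H\bigr).\tag{7}$$
Then (7) also holds for $g=X_j(-n)X_j(v)$ with $v\in H\cap e_j^\perp$. Indeed, $X_j(v)$ adds to $e_{-j}a$ a vector $w\in H\cap e_j^\perp$, and $X_j(-n)$ fixes both $w$ and $Z(w)$.

Take $k\in J\setminus\{\pm j\}$ and apply $x=X_j(-n)$ to
$${}^{X_k(-e_{-j}a)}Z(e_{-k})=Z(e_{-j}a)\,Z(e_{-k}).$$
Here $x\in P_k$ fixes $e_{-k}$ and $Z(e_{-k})$, and the $N$-component of $xe_{-j}a$ is $na$. Using (7) on both sides gives $\zeta_k(na,1)=\zeta_j(n,a)$. Thus $Z(n):=\zeta_j(n,1)$ does not depend on $j$, and $\zeta_j(n,a)=Z(na)$.

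By (7), $Z(n)$ commutes with $Z(H\cap e_j^\perp)$ for each $j$, and hence with $Z(H)$. Put $Z(n+w)=Z(n)Z(w)$ for $w\in H$. Now (6) holds for every generator $g$ of $L_1$ and every $w\in H$. In particular,
$${}^{X_k(-n)}Z(e_{-k})=Z(n)\,Z(e_{-k}-e_kq(n)).\tag{8}$$

*Equivariance and additivity.* Let $g=X_j(v)$ with $v\in H$ or $v\in N$. Choose $k=j$ in the first case and $k\in J\setminus\{\pm j\}$ in the second. Then $g\in P_k$ and $ge_{\pm k}\in H$. So $g$ carries the left side of (8) to
$${}^{X_k(-gn)}Z(ge_{-k})=Z(gn)\,Z\bigl(g(e_{-k}-e_kq(n))\bigr).$$
Comparing with the right side gives ${}^gZ(n)=Z(gn)$.

Finally, apply $X_k(-n')$ to (8). The result is
$$Z(n+n')\,Z(e_{-k}-e_kq(n+n'))=Z(n)Z(n')\,Z\bigl(e_{-k}-e_k(q(n)+q(n')+\langle n,n'\rangle)\bigr).$$
So $Z$ is a homomorphism, and it is $L_1$-equivariant. ∎

We shall need two evaluations:
$$\pi\bigl(Z_i(w)(u)\bigr)=T(u,(e_i\wedge w)u),\qquad Z_{-1}(w)(e_1)=X_1(-w)\quad(w\in W_1).\tag{9}$$
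In each formula, both sides are additive in $w$ and equivariant under $L_i$ (respectively $L_1$). So it suffices to check $w=e_ja$. The first formula then holds by construction. For the second, (4) gives
$$z_{-1,j}(a)(e_1)=[X_1(e_{-k}),X_k(-e_ja)]=X_1(-e_ja).$$

## 5. Centrality

**Proposition 5.** *If $h\in G$ fixes $e_1$, then ${}^hX_1(v)=X_1(hv)$ for all $v\perp e_1$. The kernel of $\pi$ is central.*

*Proof.* Let $B_i\le\mathcal F$ be generated by the $U_i$-conjugates of the image of $Z_{-i}$. Since $L_i$ preserves this image and normalizes $U_i$, the group $B_i$ is $P_i$-invariant. It contains every $z_{rt}(a)$, because it contains the $z_{-i,j}(a)$ and, by (5),
$${}^{X_k(e_i)}z_{-i,j}(a)=z_{-i,j}(a)z_{kj}(a),\qquad {}^{X_i(e_{-k})}z_{kj}(a)=z_{kj}(a)z_{ij}(a).$$

We claim that $B_2\le B_1$. As $U_2=(U_2\cap P_1)X_2(e_{-1}K)$, it suffices to show that ${}^xZ_{-2}(w)\in B_1$ for $x\in X_2(e_{-1}K)$. Note that $x\in U_{-1}\cap P_3$. Modulo $e_{-2}K$, the group $e_{-2}^\perp$ is generated by vectors of two kinds.

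- $w=e_ra$ with $r\in\{-1,3,-3\}$. By Lemma 3, ${}^xz_{-2,r}(a)$ is a product of $z$'s, so it lies in $B_1$.
- $w=X_3(v)e_{-3}$ with $v\in e_1K+N$. Then
$${}^xZ_{-2}(w)={}^{X_3(xv)}\bigl({}^xz_{-2,-3}(1)\bigr).$$
Since $xv\in v+e_2K$ is orthogonal to $e_1$, we have $X_3(xv)\in P_1$. So this element lies in $B_1$ too.

By symmetry, $B_1=B_2=B_{-1}$. This group is invariant under $U_1$ and $U_{-1}$, and hence under $G$.

Evaluation at $e_1$ is a $G_{e_1}$-equivariant homomorphism $\mathcal F\to G$. By (9) it maps $B_1$ onto $U_1$. So $h$ normalizes $U_1$, and the formula follows because $\pi$ is injective on $U_1$.

Renumbering the vectors $e_i$ gives the same formula for every $X_i$ with $1\le|i|\le\ell$. Hence $\ker\pi$ centralizes the generators of $G$. ∎

## 6. Lifts at an arbitrary isotropic vector

For $u\in Q$ and $v\perp u$, put
$$\xi_i(u,v)=Z_i\bigl(u\langle e_i,v\rangle-v\langle e_i,u\rangle\bigr)(u).$$
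This is additive in $v$ and trivial on $uK$. By (9) it lifts $T(u,v\langle e_i,u\rangle^2)$. We shall show that it becomes $G_u$-equivariant after $v$ is multiplied by a fixed power of $\langle e_i,u\rangle$. The values of the exponents below are unimportant.

Let $P^+$ be the group of all $g\in G_{e_1}$ such that ${}^gZ_1(w)=Z_1(gw)$ for every $w\perp e_1$. It contains $P_1$.

**Lemma 6.** *If $f,w,m\in e_1^\perp$ and $q(f)=\langle f,w\rangle=0$, then $T(f,w\langle f,m\rangle^6)\in\pi(P^+)$.*

*Proof.* The maps that send $Q\cap e_1^\perp$ into $P^+$ form a $P_1$-invariant subgroup $\mathcal E\le\mathcal F$. We first show that $z_{23}(a)\in\mathcal E$.

By (4) with $k=1$, its value at a vector orthogonal to $e_1$ lies in $\sigma P_1$, where $\sigma\in S_{123}\cap S_{1,-2,-3}$ fixes $e_1$. Lemma 3, applied to these two triples, gives ${}^\sigma Z_1(v)=Z_1(\sigma v)$ for $v\in H$. For $n\in N$, put $x=X_2(-n)$. Both $x$ and ${}^\sigma x$ lie in $V_{123}\le P_1$, so
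$${}^\sigma Z_1(xe_{-2})={}^{\sigma x\sigma^{-1}}Z_1(\sigma e_{-2})=Z_1(\sigma xe_{-2}).$$
As $xe_{-2}\in n+H$, this proves $\sigma\in P^+$.

Likewise $z_{2,-3}(a)\in\mathcal E$. Conjugating the latter by $X_3(e_1K+N)\le P_1\cap P_2$ shows that $Z_2(v)\in\mathcal E$ for all $v\perp e_1,e_2$. Hence $\xi_2(f,w)\in P^+$ for all $f,w$ as in the statement. Conjugating by $P_1$, we find that $T(f,wt)\in\pi(P^+)$ whenever $t$ lies in the ideal generated by the $\langle e,f\rangle^2$ with $e\in P_1e_2$.

Modulo $e_1K$, the vector $m$ is a linear combination of five such vectors $e$. These are $e_{\pm2}$, $e_{\pm3}$ and $X_{-2}(-n)e_2$, where $n$ is the $N$-component of $m$. A monomial of degree six in five variables is divisible by the square of one of them, so $\langle f,m\rangle^6$ lies in this ideal. ∎

**Lemma 7.** *Let $u\in Q$, $e\in Ge_1$ and $s=\langle e,u\rangle$.*

*(a) Every $G_u$-invariant homomorphism from $u^\perp/uK$ to an abelian group kills $u^\perp s^{30}$.*

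*(b) There is a $G_u$-equivariant homomorphism $\eta\colon u^\perp/uK\to G$ with $\pi\eta(v)=T(u,vs^{32})$.*

*Proof.* After conjugating, we may assume $e=e_1$. Consider the linear maps
$$\rho v=vs-u\langle e_1,v\rangle\quad(v\in u^\perp),\qquad \theta x=xs-e_1\langle u,x\rangle\quad(x\in e_1^\perp).$$
Both take values in $\{u,e_1\}^\perp$ and multiply $q$ by $s^2$. Also $\theta e_1=0$ and $\theta\rho v\equiv vs^2\pmod{uK}$.

Put $\xi(v)=\xi_1(u,v)=Z_1(-\rho v)(u)$, and let
$$\Gamma=\{h\in G_u:\ {}^h\xi(v)=\xi(hv)\text{ for all }v\perp u\}.$$
This group contains $P^+\cap G_u$, and it contains $\ker\pi$ by Proposition 5. It also contains the image of $\xi$, which is abelian and acts trivially on $u^\perp/uK$. Let
$$\Sigma=\{T(f,w\langle f,m\rangle^6s^{14}):\ f,w,m\in u^\perp,\ q(f)=\langle f,w\rangle=0\}.$$
This set is stable under conjugation by $\pi(G_u)$.

*Step 1: $\Sigma\subseteq\pi(\Gamma)$.* Put $t=\langle\rho f,\rho m\rangle^6=\langle f,m\rangle^6s^{12}$, so that a typical element of $\Sigma$ is $T(fs,wst)$. Substitute $fs=u\langle e_1,f\rangle+\rho f$ and $ws=u\langle e_1,w\rangle+\rho w$. By (1),
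$$T(fs,wst)\in T(u,u^\perp t)\cdot T(\rho f,(\rho w)t)\cdot T(u,u^\perp t).$$
The outer factors lie in $\pi(\xi(u^\perp))$ because $s^2$ divides $t$. The middle factor fixes $u$ and lies in $\pi(P^+)$ by Lemma 6.

*Step 2: every $\Sigma$-invariant homomorphism $\delta$ from $u^\perp/uK$ to an abelian group kills $u^\perp s^{30}$.* Let $j\in J$ and $w\in W_1\cap e_j^\perp$. Taking $m=\theta e_{-j}$ shows that $T(\theta e_j,(\theta w)s^{26})\in\Sigma$. Since $\theta$ multiplies $q$ by $s^2$,
$$T(\theta e_j,(\theta w)s^{26})\,\theta x=\theta\bigl(T(e_j,ws^{28})x\bigr)\qquad(x\in W_1).$$
So $\delta\theta$ kills $T(e_j,ws^{28})x-x$. Taking $w=e_ka$ and $x=e_{-k}$, with $k\in J\setminus\{\pm j\}$, shows that it kills $Hs^{28}$. Taking $w\in N$ and $x=e_{-j}$ then shows that it kills $Ns^{28}$. Therefore $\delta(vs^{30})=\delta\theta((\rho v)s^{28})=1$.

Steps 1 and 2 prove (a).

*Step 3: proof of (b).* Fix $h\in G_u$ and put $\xi'(v)=h^{-1}\xi(hv)h$. The homomorphisms $\xi$ and $\xi'$ lift the same map. So $\delta(v)=\xi'(v)\xi(v)^{-1}$ is a homomorphism into the central subgroup $\ker\pi$.

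If $\pi g\in\Sigma$, then $g$ and $hgh^{-1}$ lie in $\Gamma$ by Step 1. So both $\xi$ and $\xi'$ are $g$-equivariant, and $\delta(gv)={}^g\delta(v)=\delta(v)$. By Step 2, $\xi$ and $\xi'$ agree on $u^\perp s^{30}$. Hence $\eta(v)=\xi(vs^{30})$ satisfies (b). ∎

## 7. Proofs of the theorems

**Proof of Theorem B.** We have $\langle M,u\rangle=K$, and $Ge_1$ spans $M$. So finitely many elements $s_1,\dots,s_n$ of the form $\langle e,u\rangle$, with $e\in Ge_1$, generate the unit ideal. So do their powers. Lemma 7(a) now gives:

> $(*)$ Every $G_u$-invariant homomorphism from $u^\perp/uK$ to an abelian group is trivial.

Two equivariant lifts of $T(u,-)$ differ by such a homomorphism into $\ker\pi$. This proves uniqueness.

For existence, write $1=\sum_r s_r^{32}t_r$, and let $\eta_r$ be given by Lemma 7(b) for $s_r$. The values of each $\eta_r$ lie in $G_u$ and act trivially on $u^\perp/uK$. By equivariance, all these values commute with one another. Hence
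$$X(u,v)=\prod_r\eta_r(vt_r)$$
is a $G_u$-equivariant homomorphism lifting $T(u,v)$. Uniqueness at $gu$ gives ${}^gX(u,v)=X(gu,gv)$. ∎

By uniqueness and Proposition 5, $X(e_i,v)=X_i(v)$ for $1\le|i|\le\ell$.

**Proof of Theorem A.** All pairs $(e_i,e_j)$ with $i\ne\pm j$ lie in $D(e_1,e_2)$. So the elements $X^*(e_i,v)$ satisfy (R1)–(R3), and the map $F\colon G\to G^*$ in the statement is a homomorphism.

By Theorem B, the elements $X(u,v)$ satisfy (P1), (P2) and (P4). For (P3), let $(u,v,w,w')=g(e_1,e_2,e_3,e_{-3})$ with $g\in D$. Computing one commutator in two ways, using (P1) and (P2), gives
$$X(u,-va)=[X(u,wa),X(v,w')]=X(v,ua).$$
So $\Phi(X^*(u,v))=X(u,v)$ defines a homomorphism $\Phi\colon G^*\to G$, and $\Phi F=\mathrm{id}$.

By (P2), every $x\in G^*$ acts on the generators of $G^*$ through $\pi\Phi(x)$. Hence $\ker\Phi$ is central. For $u\in De_1$, the map
$$v\mapsto X^*(u,v)\,F(X(u,v))^{-1}$$
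is therefore a homomorphism $u^\perp/uK\to\ker\Phi$. Conjugating by $F(G_u)$ shows that it is $G_u$-invariant, so it is trivial by $(*)$. Thus $F\Phi=\mathrm{id}$. ∎

**Corollary.** *The map $\pi\colon\operatorname{StO}(M,q)\to\operatorname O(M,q)$ is a crossed module.*

*Proof.* Take $D=\operatorname O(M,q)$. The rule ${}^gX^*(u,v)=X^*(gu,gv)$ preserves (P1)–(P4), so it defines an action of $D$ on $G^*\cong G$. The map $\pi$ is equivariant, and (P2) is the Peiffer identity. ∎
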